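# The maximal connectivity of a singular orbifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the degree by which the singularities of an orbifold must appear in its integral homology. The maximal connectivity of a closed singular $n$-orbifold is exactly $n-3$ for $n\ge5$. Without compactness it is exactly $4\lfloor n/2\rfloor-6$ for $n\ge 6$. We also prove a Poincaré duality theorem relating these results to the weighted cohomology of Wei, Wu and Yu.

## 1. Introduction

Orbifolds are smooth, effective and connected, and have no boundary unless stated otherwise. An orbifold $X$ is *singular* if some local group $G_x$ is nontrivial, and is a *manifold* otherwise. Let $BX$ be its classifying space. We call $X$ *$k$-connected* if $BX$ is, and *$k$-acyclic* if $H_i(BX;\mathbb Z)=0$ for $1\le i\le k$.

Wei, Wu and Yu [WWY] develop weighted homology, an integral theory that records the orders of the local groups. It can miss singularities: they compute that the teardrop has the weighted homology of $S^2$. This raises a basic question. *Must singularities be visible in homology, and in which degree?*

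Theorem C below shows that weighted cohomology is Poincaré dual to the low-degree homology of $BX$. For $BX$, the question is a known problem.

**Previous results.**

- Answering a question of Davis, Lytchak [Ly] proved that contractible orbifolds are manifolds. His method bounds the connectivity of a singular $n$-orbifold by roughly $2n$.
- Lange and Radeschi, in *How highly connected can an orbifold be?* [LR], gave the first singular examples of arbitrarily high connectivity, roughly $n/2$ in dimension $n$. They state that $n$-connected $n$-orbifolds are manifolds, with slightly better bounds for compact orbifolds in most dimensions, and sharp results up to dimension 5.

We answer their question in all higher dimensions.

**Theorem A.** *Let $n\ge5$.*

1. *Every closed $(n-2)$-acyclic $n$-orbifold is a manifold.*
2. *There are closed singular $(n-3)$-connected $n$-orbifolds.*

**Theorem B.** *Let $n\ge6$.*

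1. *Every $(4\lfloor n/2\rfloor-5)$-acyclic $n$-orbifold is a manifold.*
2. *There are singular $(4\lfloor n/2\rfloor-6)$-connected $n$-orbifolds.*

A closed $\lfloor n/2\rfloor$-connected manifold is a homotopy sphere. Theorem A says that for orbifolds the exact threshold is $n-2$.

**Theorem C.** *Let $X$ be a closed oriented $n$-orbifold whose singular set has codimension at least $c$. Let $H_W^*(X)$ be its weighted cohomology. There is a homomorphism*
$$H_k(BX;\mathbb Z)\longrightarrow H_W^{n-k}(X)$$
*which is bijective for $k\le c$ and surjective for $k=c+1$.*

**A conflict with the literature.** For $n=6$ and $n\ge8$, Theorem B(2) contradicts the noncompact case of the statement that $n$-connected $n$-orbifolds are manifolds. The smallest counterexample is a 6-orbifold with classifying space
$$B\Gamma\cup_s e^2,\qquad \Gamma=\langle g,s\mid g^5=1,\ sgs^{-1}=g^2\rangle .$$
This space is 6-connected. The singular set is a Möbius band with nonorientable normal bundle, so there is no untwisted normal Euler class to detect it. Section 3 gives the full verification.

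I cite the literature from memory and could not inspect the proof in [LR]. Theorem A(1) may overlap with their compact bounds in some dimensions. No result of [LR] is used below.

## 2. Standard tools

The orthonormal frame bundle $\mathrm{Fr}$ of $X$ is a manifold on which $K=O(n)$ acts with finite stabilizers, and $BX=\mathrm{Fr}\times_K EK$. For $A\subset X$, let $BA$ be its preimage in $BX$. The notation $H^*(A)$ refers to the underlying space.

The fibre of $BX$ over $x$ is $BG_x$. The tangent bundle $T$ over $BX$ restricts there to the faithful representation $V=V_x$, and $V/G_x$ is a chart at $x$. The *strata* are the components of the sets $\{x:\dim V_x^{G_x}=i\}$. There is a triangulation in which closed unions of strata are subcomplexes.

**(T1) Thom isomorphism.** A *suborbifold* is a closed subset $Y$ whose preimage in the chart $V_y$ is a linear subspace for each $y\in Y$. Its preimage in $\mathrm{Fr}$ is an invariant submanifold, so $BY$ has a normal bundle $\nu$. In codimension $c$,
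$$H^{i}(BX,B(X\setminus Y);R)\cong H^{i-c}(BY;R^\nu),$$
where $R^\nu$ is twisted by the orientations of $\nu$. The same holds in homology. The resulting map to $H^i(BY;R)$ is multiplication by the twisted Euler class.

**(T2) General position.** If $A$ is a closed union of strata of dimension at most $d$, then $H_i(B(X\setminus A))\cong H_i(BX)$ for $i\le n-d-2$. To see this, remove the strata in order of increasing dimension and apply (T1).

**(T3) The Leray spectral sequence** (see [Qu]). It has the form
$$H^j(A;\mathcal H^q)\Rightarrow H^{j+q}(BA;R).$$
The sheaf $\mathcal H^q$ has stalks $H^q(G_x;R)$, and passage to nearby points is restriction to subgroups. If all the orders $|G_x|$, $x\in A$, are invertible in $R$, then $H^*(BA;R)=H^*(A;R)$.

An oriented orbifold whose local orders are invertible in a field $R$ is an oriented $R$-homology manifold, so it satisfies Poincaré duality. For $R=\mathbb F_2$ no orientation is needed.

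**(T4) Characteristic classes.** Let $C\subset G_x$ have prime order $p$, and let $\nu=(V^C)^\perp$ have dimension $c$. If $p=2$, then $w_c(V)\neq0$ in $H^c(C;\mathbb F_2)$.

If $p$ is odd, then $c=2m$, and $\nu$ has rotation numbers $a_1,\dots,a_m\in\mathbb F_p^\times$. With $t$ the standard generator of $H^2(C;\mathbb Z)$, the classes
$$e(\nu)=\pm a_1\cdots a_m t^m,\qquad p_m(V)=e(\nu)^2$$
are nonzero, both integrally and mod $p$.

We also use Burnside's theorem that a group $G$ of odd order has no nontrivial self-conjugate irreducible complex representation. In particular, $\dim V^G\equiv\dim V \pmod 2$.

## 3. The examples

The construction is modelled on Zeeman's twist-spun knots and on Kervaire's method of killing a group by one surgery.

Let $w\ge2$ be even. Choose a prime $p\equiv1\pmod w$ and an element $a\in\mathbb F_p^\times$ of order $w$. Put
$$\Gamma=\langle g,s\mid g^p=1,\ sgs^{-1}=g^a\rangle=\mathbb Z/p\rtimes\mathbb Z .$$

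**Lemma 1.** *The space $B\Gamma\cup_s e^2$ is $(2w-2)$-connected.*

*Proof.* Its fundamental group is $\langle g\mid g^p,g^{a-1}\rangle=1$.

The element $s$ acts on $H_{2i-1}(\mathbb Z/p)=\mathbb Z/p$ by $a^i$, and the positive even homology of $\mathbb Z/p$ vanishes. So $s_*-1$ is invertible on $H_j(\mathbb Z/p)$ for $1\le j\le 2w-2$. The Wang sequence gives $H_1(\Gamma)=\mathbb Z$, generated by $s$, and $H_j(\Gamma)=0$ for $2\le j\le2w-2$.

The 2-cell kills $H_1$ and changes no other homology group. Now apply the Hurewicz theorem. ∎

Let $\zeta=e^{2\pi i/p}$. Since $-1\in\langle a\rangle$, the real vector space
$$U=\{f:\langle a\rangle\to\mathbb C\mid f(-b)=\overline{f(b)}\}$$
has dimension $w$. The formulas $(gf)(b)=\zeta^bf(b)$ and $(sf)(b)=f(ab)$ define an orthogonal representation of $\Gamma$ with $U^g=0$. For $r\ge w+1$ put
$$V=U\oplus\det U\oplus\mathbb R^{r-w-1}.$$
This representation has dimension $r$ and preserves orientation, and $\dim V^g=r-w>0$.

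Let $s$ act on $\mathbb R$ by unit translation, and let $g$ act trivially. With $D(V)$ the unit disc,
$$N=(D(V)\times\mathbb R)/\Gamma$$
is a compact oriented $(r+1)$-orbifold with boundary, and $BN\simeq B\Gamma$. Both its interior and its boundary contain points with local group $\mathbb Z/p$.

The regular part of $\partial N$ is the free quotient of the connected manifold $(S(V)\setminus V^g)\times\mathbb R$ by $\Gamma$. It has dimension $r\geq3$, so it contains an embedded circle $\gamma$ representing $s$. The normal bundle of $\gamma$ is orientable, hence trivial. Attach a 2-handle along $\gamma$:
$$W=N\cup_{S^1\times D^{r-1}}(D^2\times D^{r-1}).$$
The attachment takes place in the regular part, so $BW\simeq B\Gamma\cup_s e^2$. By Lemma 1, $W$ is $(2w-2)$-connected.

**Proof of Theorem B(2).** Take $r=n-1$ and $w=2\lfloor n/2\rfloor-2$. The interior of $W$ is the required orbifold. ∎

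**Proof of Theorem A(2).** Take $r=n$ and $w=2\lfloor (n-1)/2\rfloor$. Let $Q$ be the complement in $\partial N$ of an open tube around $\gamma$. Then
$$\partial W=Q\cup_{S^1\times S^{n-2}}(D^2\times S^{n-2})$$
is a closed singular $n$-orbifold.

The map $BQ\to B\partial N$ is $(n-2)$-connected, because $\gamma$ has codimension $n-1$. The map $B\partial N\to BN$ has homotopy fibre $S^{n-1}$. Hence the three maps
$$BQ\to BN,\qquad S^1\times S^{n-2}\to S^1\times D^{n-1},\qquad D^2\times S^{n-2}\to D^2\times D^{n-1}$$
are $(n-2)$-connected. So is the induced map of homotopy pushouts $B\partial W\to BW$. Since $2w-2\ge n-3$, the orbifold $\partial W$ is $(n-3)$-connected. ∎

The singular set of this closed example has dimension $n-w\le 2$.

## 4. Proof of Theorem B(1)

The use of characteristic classes here follows Lytchak's idea.

Let $X$ be $k$-acyclic, where $k=4\lfloor n/2\rfloor-5\ge n$. The group $H_{k+1}(BX;\mathbb Z)$ is torsion, because $BX$ has the rational homology of the $n$-dimensional space $X$. Hence
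$$H^i(BX;\mathbb Z)=0\quad(1\le i\le k+1),\qquad H^i(BX;\mathbb F_2)=0\quad(1\le i\le n).$$
So $T$ is orientable, and by (T4) all local groups have odd order.

Let $C\subset G_x$ have prime order, with $\operatorname{codim}V^C=2m$. By (T4), $p_m(T)\ne0$. Thus $4m>k+1$, which forces $m=\lfloor n/2\rfloor$. Since $V^{G_x}\subset V^C$ and $\dim V^{G_x}\equiv n\pmod 2$, we get $V^C=V^{G_x}$.

The singular set, if nonempty, is therefore a suborbifold whose underlying space is a manifold of dimension 0 or 1. Its tangent bundle is orientable, so its normal bundle is too. Its Thom class gives an element of $H^{2m}(BX;\mathbb Z)$ whose restriction to $C$ is nonzero by (T4). This is a contradiction. ∎

## 5. Proof of Theorem A(1)

Suppose that $X$ is closed, singular and $(n-2)$-acyclic, with $n\ge5$. Then $X$ is orientable. Rational Poincaré duality gives $H_{n-1}(BX;\mathbb Q)=0$, so
$$H^i(BX;\mathbb Z)=0\qquad(0<i<n).\tag{1}$$

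We first restrict the local groups. We then prove a vanishing theorem for the singular set at the smallest relevant prime, and show that this vanishing is impossible.

### 5.1 Elements of prime order

**Lemma 2.** *Let $g\in G_x$ have prime order $q$, and let $c=\operatorname{codim}V^g$.*

1. *If $q=2$, then $c\ge n-1$.*
2. *If $q>n/2$, then $c\ge n/2$.*
3. *If $q$ is odd and $q\le n/2$, then $c=2q\ge n-2$, and $g$ has just one conjugate pair of eigenvalues other than $1$.*

*Proof.* Part 1 follows from (T4), so let $q$ be odd. Write the representation ring of $\langle g\rangle$ as $\Lambda=\mathbb Z[z]/(z^q-1)$, and let $I=(z-1)$. Evaluation at a primitive $q$-th root of unity $\zeta$ identifies $I$ with the ideal $(\zeta-1)$ of $\mathbb Z[\zeta]$. Hence $qI=I^q$.

By (1) and obstruction theory, $T\otimes\mathbb C$ is stably trivial on the $(n-1)$-skeleton of $BX$. Put $k=\lfloor(n-1)/2\rfloor$. Then $V\otimes\mathbb C$ is stably trivial on the $2k$-skeleton of the lens space $S^{2k+1}/\langle g\rangle$.

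Restriction to that skeleton is injective on $K^0$, since $\widetilde K^0(S^{2k+1})=0$. The lens space has $K^0=\Lambda/I^{k+1}$ [At, §2.7]. So, if $r_a$ is the multiplicity of the eigenvalue $\zeta^a$,
$$\sum_{a=1}^{q-1}r_a(z^a-1)\in I^{\lceil n/2\rceil}.$$

Write $r_a=q^b\rho_a$ with $b$ as large as possible. Let $u$ be the number of indices $a$ with $q\nmid\rho_a$. Since $r_a=r_{q-a}$, the number $u$ is even and $2\le u\le q-1$.

The element $f=\sum\rho_a(z^a-1)$ is not in $I^{u+1}$. Otherwise $(z-1)^{u+1}$ would divide $f$ in $\mathbb F_q[z]$. Applying powers of $z\,d/dz$ would give $\sum\rho_aa^j=0$ in $\mathbb F_q$ for $1\le j\le u$, contradicting the Vandermonde determinant.

Thus $q^bf\notin q^bI^{u+1}=I^{b(q-1)+u+1}$. Consequently
$$q^bu\le c\le n\le 2b(q-1)+2u.$$

If $b=0$, then $u\ge n/2$, so $q>n/2$ and $c\ge n/2$.

If $b\ge1$, then $(q^b-2)u\le2b(q-1)$. Together with $2\le u\le q-1$, this forces $b=1$ and $u=2$. Hence $2q\le c\le n\le2q+2$. Since $2q$ divides $c$, we get $c=2q$, with two eigenvalues of multiplicity $q$. ∎

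From now on, **$p$ is the smallest prime dividing the order of any local group**, and
$$\Sigma=\{x: p\text{ divides }|G_x|\}.$$
Call $p$ *small* if $p\le n/2$, and *large* otherwise.

- If $p$ is small, then $\dim\Sigma\le2$ by Lemma 2.
- If $p$ is large, then **all local groups are abelian**. Indeed, they have odd order, so the nontrivial irreducible constituents of $V\otimes\mathbb C$ occur in conjugate pairs. Their degrees are at most $n/2$ and divide $|G_x|$, so they equal 1.

### 5.2 Subgroups of rank two

**Lemma 3.** *Suppose $E\cong(\mathbb Z/p)^2$ lies in $G_x$. Then $V^E=0$, and either $p$ is large or $(p,n)=(3,8)$. No local group contains $(\mathbb Z/p)^3$.*

*Proof.* Regard the weights of $V\otimes \mathbb C$ as elements of the plane $E^*=\operatorname{Hom}(E,\mathbb F_p)$, which they span. Each nonzero weight is nontrivial on exactly $p$ of the $p+1$ subgroups $C$ of order $p$. Therefore
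$$\sum_C\operatorname{codim}V^C=p\operatorname{codim}V^E .$$
For $p=2$ this gives $3(n-1)\le2n$, which is false.

For small odd $p$ it gives $\operatorname{codim}V^E=2p+2$. So $n=2p+2$ and $V^E=0$. Choose $g\in E$ on which two independent weights take the values 1 and 2. Lemma 2(3) gives $2\equiv\pm1\pmod p$, so $p=3$ and $n=8$.

Now let $p$ be large. We use an interpolation argument of Cayley–Bacharach type. Let $S=-S$ be the set of nonzero weights. Their multiplicities satisfy $0<m_\ell\le n/2<p$. Put $D=2\lceil n/4\rceil-1$. We claim that
$$\sum_{\ell\in S}m_\ell f(\ell)=0\quad\text{for every polynomial $f$ on $E^*$ with $\deg f\le D$ and $f(0)=0$.}\tag{2}$$

For homogeneous $f$ of odd degree this follows from symmetry. An even degree $j\le D$ satisfies $j<n/2<p$. By (1), the Chern classes $c_1,\dots,c_j$ of $V\otimes\mathbb C$ vanish. Newton's identities then give $\sum m_\ell\,\ell(g)^j=0$ for every $g\in E$. Since $j<p$, the $j$-th powers of linear forms span the homogeneous polynomials of degree $j$. This proves (2).

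Suppose $V^E\ne0$. Then $|S|$ is even and less than $n$, so $S_0=S\cup\{0\}$ has at most $2D+1$ points.

There is an $\ell\in S$ such that every affine line through $\ell$ contains at most $D$ other points of $S_0$. This is clear unless some line $L$ contains at least $D+2$ points of $S_0$. In that case $L$ and $-L$ cannot be disjoint, so $L$ passes through 0. At most $D-1$ points of $S$ lie off $L$, at least one does, and any of them works.

List the at most $2D$ points of $S_0\setminus\{\ell\}$ so that points on the same line through $\ell$ are consecutive. Pair the $i$-th point with the $(i+D)$-th, when the latter exists. The line through a pair misses $\ell$. Through each unpaired point, choose a line missing $\ell$. We have covered $S_0\setminus\{\ell\}$ by at most $D$ lines missing $\ell$, and the product of their equations contradicts (2). Hence $V^E=0$.

Finally, the kernel of a nonzero weight of $(\mathbb Z/p)^3$ would be a rank-two subgroup with a nonzero fixed vector. ∎

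Let $F$ be the set of points whose local group contains $(\mathbb Z/p)^2$. By Lemma 3, these points are zero-dimensional strata.

Let $X'$ be $X$ with all of its finitely many zero-dimensional strata removed, and put $\Sigma'=\Sigma\cap X'$. By (T2), $X'$ is $(n-2)$-acyclic.

### 5.3 A vanishing theorem

Suppose first that $p$ is large, and let $Y$ be a connected open subset of $\Sigma\setminus F$. Each local group along $Y$ has a unique subgroup $C$ of order $p$, and $Y$ is locally $V^C/G_y$.

The local groups are abelian, so the choice of a generator of $C$ defines a covering of the underlying space $Y$. Let $\widetilde Y$ be a component of this covering, $\Delta\subset\mathbb F_p^\times$ its deck group, and $B\widetilde Y$ the induced covering of $BY$. A base point gives a map $BC\to B\widetilde Y$.

The next lemma is a form of Duflot's theorem [Du]. The proof is that of Broto and Henn [BH].

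**Lemma 4.** *If $u\in H^{2k}(B\widetilde Y;\mathbb F_p)$ restricts nontrivially to $C$, then multiplication by $u$ is injective on $H^*(B\widetilde Y;\mathbb F_p)$.*

*Proof.* The space $B\widetilde Y$ classifies the action groupoid of $K$ on a space of pairs $(\phi,g)$, where $\phi\in\mathrm{Fr}$ and $g\in K_\phi$ has order $p$. For an arrow $h\in K$ starting at $(\phi,g)$, the rule $(i,h)\mapsto hg^i$ defines a functor from the product of $\mathbb Z/p$ with this groupoid to the groupoid. It induces
$$\mu:BC\times B\widetilde Y\to B\widetilde Y,$$
which restricts to the given map on the first factor and to the identity on the second.

Let $\alpha_i$ generate $H^i(C;\mathbb F_p)$. For $y\neq0$, write $\mu^*y=\sum\alpha_i\otimes y_i\neq 0$, and take the largest $i$ with $y_i\ne0$. The term of $\mu^*u$ of highest degree in the first factor is $u|_C\otimes1$. So $\mu^*(uy)$ has the nonzero component $(u|_C)\alpha_i\otimes y_i$. ∎

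**Lemma 5.** *Whether $p$ is small or large, $H^j(B\Sigma;\mathbb F_p)=0$ for $3\le j\le n-2$. If $p$ is large, this also holds for $j=1,2$.*

*Proof.* Use $\mathbb F_p$ coefficients and put $M=X\setminus\Sigma$. For $1\le j\le n-2$, the sequence of the pair and (T3) give
$$H^j(B\Sigma)\hookrightarrow H^{j+1}(BX,B\Sigma)\cong H_c^{j+1}(M)\cong H_{n-1-j}(BM).$$
If $p$ is small, (T2) gives $H_i(BM)=0$ for $1\le i\le n-4$, as required.

Let $p$ be large. Each component $Y$ of $\Sigma'$ is a suborbifold of $X'$. Over $B\widetilde Y$, the chosen generator of $C$ gives the normal bundle a complex structure. By (T4) and Lemma 4, multiplication by its Euler class is injective. Since $|\Delta|$ is prime to $p$, multiplication by the twisted Euler class on $BY$ is injective too.

Put $M'=X'\setminus\Sigma'$. By (T1), the map $H^*(BX',BM')\to H^*(BX')$ is injective. Thus $H^*(BX')\to H^*(BM')$ is surjective. It follows, using (T2), that $H_i(BM)=H_i(BM')=0$ for $1\le i\le n-2$. ∎

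### 5.4 There are no points of rank two

**Lemma 6.** $F=\varnothing$.

*Proof.* Suppose $x\in F$. Write $G=G_x$, and choose $E\cong(\mathbb Z/p)^2$ in $G$. By Lemma 3, $p$ is large or $(p,n)=(3,8)$, so all local groups have odd order. Coefficients are $\mathbb F_p$ unless indicated.

In both cases $\Sigma'$ is a suborbifold of $X'$. For $(3,8)$, note that at $y\in\Sigma'$ the space $V_y^{G_y}$ is nonzero and even-dimensional. It therefore equals the plane $V_y^C$ for every $C\subset G_y$ of order 3.

*Step 1. Let $Y$ be a component of $\Sigma'$ of dimension at least 2. Then every class in $H^2(BY)$ vanishes on the local subgroups of order $p$.*

Along $Y$ the Sylow $p$-subgroups are cyclic. Since $p$ is the smallest prime, Burnside's normal complement theorem gives $H^{2i}(G_y)\cong H^{2i}(C)$. So the sheaves $\mathcal H^{2i}$ are local systems of rank one on $Y$.

Let $Y$ have codimension $2m\le n-2$, and suppose $u\in H^2(BY)$ restricts nontrivially to $C$. Then $u^m$ trivializes $\mathcal H^{2m}$. By (T4), the twisted Euler class trivializes $\mathcal H^{2m}\otimes\mathbb F_p^\nu$. Hence $\nu$ is orientable. Its Thom class gives a nonzero element of $H^{2m}(BX')$, a contradiction.

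*Step 2. Let $C_1,\dots,C_s$ represent the conjugacy classes of subgroups $C\subset G$ of order $p$ with $V^C\ne0$. Then restriction is surjective:*
$$H^2(G)\twoheadrightarrow\bigoplus_{i=1}^sH^2(C_i).\tag{3}$$

The spaces $V^{C_i}$ have even dimension, since $V^E=0$ forces $n$ to be even. Two subgroups of order $p$ fixing a common nonzero vector are conjugate, because its stabilizer has cyclic Sylow $p$-subgroups. So the link of $x$ in $\Sigma$ has exactly $s$ components $L_i$, the images of the spheres $S(V^{C_i})$.

Each restriction $H^2(BL_i)\to H^2(C_i)$ is onto. If $G$ is abelian, extend a character of $C_i$ to $G$ and take its Chern class. In the case $(3,8)$, the space $L_i$ is a circle. The monodromy of $\mathcal H^2$ around it is induced by an element of $G$. It has odd order and lies in $\mathbb F_3^\times$, so it is trivial. Surjectivity then follows from (T3).

By Lemma 5, $H^3(B\Sigma)=0$. The Mayer–Vietoris sequence therefore gives a surjection
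$$H^2(G)\oplus H^2(B(\Sigma\setminus\{x\}))\to\bigoplus_iH^2(BL_i).$$
By Step 1, the second summand restricts to zero on every $C_i$. This proves (3).

There is a natural decomposition $H^2(E)=E^*\oplus\bigwedge^2E^*$, whose second summand vanishes on cyclic subgroups. So (3) implies:
$$\text{at most two of the }C_i\text{ are conjugate into }E.\tag{4}$$

*Step 3. The case $(3,8)$ is impossible.*

All four subgroups of order 3 in $E$ have nonzero fixed spaces. The group $N_G(E)/C_G(E)$ is a subgroup of odd order of $GL_2(\mathbb F_3)$. It is therefore trivial or generated by a transvection $\tau$. In the second case every invariant linear form vanishes on the line $(\tau-1)E$, contradicting (3). Thus $N_G(E)=C_G(E)$.

Let $P\supset E$ be a Sylow 3-subgroup. There is no subgroup of rank three, so $E$ consists of all elements of order dividing 3 in $C_P(E)$. The normalizer of $C_P(E)$ in $P$ therefore normalizes $E$, and hence centralizes it. A proper subgroup of a $p$-group is never self-normalizing, so $C_P(E)=P$.

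Thus $E$ is central and characteristic in $P$. By Burnside's fusion lemma, subgroups of $E$ that are conjugate in $G$ are conjugate in $N_G(P)\subset N_G(E)=C_G(E)$. The four subgroups are therefore pairwise nonconjugate, contradicting (4).

*Step 4. The case of large $p$ is impossible.*

Since $V^E=0$, the space $V$ is the direct sum of the spaces $V^{C_i}$. By (4), faithfulness and Lemma 2, there are exactly two summands, each of dimension $n/2$. This holds at every point of $F$. So $\Sigma$ has two transverse sheets at each such point.

Separate the sheets. Form a graph with one vertex for each resulting component and one edge for each point of $F$. Its first cohomology embeds in $H^1(\Sigma)$, which embeds in $H^1(B\Sigma)=0$. The graph is therefore a forest.

It follows that the two sheets at $x$ lie in compact connected suborbifolds $Y_1,Y_2$ of dimension $n/2$ that meet only at $x$. Both are $\mathbb F_2$-homology manifolds. The mod 2 Thom class of $Y_2$ restricts to the generator of
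$$H^{n/2}(Y_1,Y_1\setminus\{x\};\mathbb F_2)\cong H^{n/2}(Y_1;\mathbb F_2).$$
Hence $H^{n/2}(BX;\mathbb F_2)\ne0$, a contradiction. ∎

### 5.5 The prime $p$ is not large

Suppose it is. Let $Y$ be a component of $\Sigma$, of dimension $d$. Since $F=\varnothing$, it is a compact suborbifold. Its codimension is even and at least $n/2>2$, so $d\le n-4$.

Take $\widetilde Y$ and $\Delta$ as in §5.3. Decompose
$$H^*(B\widetilde Y;\mathbb F_p)=\bigoplus_\theta A^*_\theta$$
into eigenspaces for the characters $\theta:\Delta\to\mathbb F_p^\times$. The invariant part is $A^*_1=H^*(BY;\mathbb F_p)$. By Lemma 5, $A_1^j=0$ for $1\le j\le d+2$.

Over $B\widetilde Y$, the generator of $C$ splits $\nu\otimes\mathbb C$ into eigenbundles. A nonzero eigenbundle has rank at most $n/2<p$, so its first Chern class restricts nontrivially to $C$. Some component $u\in A^2_\theta$ of that class also restricts nontrivially. By Lemma 4, multiplication by $u$ embeds $A^j_{\theta^{-1}}$ in $A_1^{j+2}$. Therefore
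$$A^j_{\theta^{-1}}=0\quad(0\le j\le d),\qquad A^j_1=0\quad(1\le j\le d).$$

Lift the characters to the $p$-adic integers $\mathbb Z_p$. Each $H^j(B\widetilde Y;\mathbb Z_p)$ is finitely generated, and its reduction mod $p$ embeds equivariantly in $H^j(B\widetilde Y;\mathbb F_p)$. By Nakayama's lemma, the same eigenspaces vanish in
$$H^j(B\widetilde Y;\mathbb Q_p)=H^j(\widetilde Y;\mathbb Q_p).$$
These groups vanish for $j>d$. Thus the $\theta^{-1}$-eigenspace has Euler characteristic 0, while the invariant part has Euler characteristic 1.

But $\Delta$ acts freely on the finite complex $\widetilde Y$. Its cellular cochain groups are free $\mathbb Q_p[\Delta]$-modules, so every eigenspace has the same Euler characteristic $\chi(Y)$. This is a contradiction.

### 5.6 The prime $p$ is not small

Suppose it is, so that $\dim\Sigma\le2$. By Lemma 6, a Sylow $p$-subgroup $P_x$ of $G_x$ is cyclic or generalized quaternion. Since $p$ is the smallest prime, the $p$-period of $G_x$ divides 4 [Sw]. The standard theory of periodic cohomology [Br, VI.9] gives:

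- $H^3(G_x;\mathbb Z_{(p)})=0$;
- $H^4(G_x;\mathbb Z_{(p)})$ is cyclic of order $|P_x|$;
- in degree 4, restriction to any subgroup is surjective.

We construct a nonzero section $b$ of the sheaf $\mathcal H^4$ on $\Sigma$, with $\mathbb Z_{(p)}$ coefficients. Put $b_x=0$ unless $|P_x|$ takes its maximum value over $\Sigma$. At the remaining points, define an element $b_x$ of order $p$ as follows.

If $p=2$, take the unique element of order 2.

If $p$ is odd, Lemma 2(3) shows that a subgroup $C$ of order $p$ has just two nontrivial characters $L,\bar L$ in $V\otimes\mathbb C$. So $c_1(L)^2$ is a canonical generator of $H^4(C;\mathbb Z)$. All such subgroups are conjugate in $G_x$. Choose $\beta_x\in H^4(G_x;\mathbb Z_{(p)})$ restricting to these generators. It is unique mod $p$, so $b_x=(|P_x|/p)\beta_x$ is well defined.

Restriction to a nearby local group with the same Sylow order preserves these elements. Restriction to one with smaller Sylow order kills them, because it is a surjection onto a smaller cyclic $p$-group. So $b$ is a nonzero global section.

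In the spectral sequence (T3), $d_2b=0$ because $\mathcal H^3=0$. The higher differentials vanish because $\dim\Sigma\le2$. Hence $H^4(B\Sigma;\mathbb Z_{(p)})\ne0$. This group is torsion, since $H^4(\Sigma;\mathbb Q)=0$. The Bockstein sequence now gives $H^3(B\Sigma;\mathbb F_p)\ne0$, contradicting Lemma 5.

The prime $p$ is neither large nor small, so $X$ has no singular point. This proves Theorem A(1). ∎

The hypothesis $n\geq5$ is needed. The quotient of $S^7\subset\operatorname{Sym}^3\mathbb C^2$ by $SU(2)$ is a well-known closed singular 4-orbifold. The fibration $S^7\to BX\to BSU(2)$ shows that it is 3-connected.

## 6. Weighted cohomology

Triangulate the closed orbifold $X$ compatibly with its strata, and subdivide barycentrically. Let $\lambda(\sigma)$ be the order of the local group on the interior of a simplex $\sigma$. Following [WWY], $H_W^*(X)$ is the cohomology of the integral dual of the chain complex with boundary
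$$\partial^\lambda\sigma=\sum_j(-1)^j\frac{\lambda(\partial_j\sigma)}{\lambda(\sigma)}\,\partial_j\sigma.$$

As in [WWY, §6.1], multiply the value of a cochain on $\sigma$ by $\lambda(\sigma)$. This identifies the weighted cochain complex with the complex of ordinary cochains $\varphi$ satisfying $\varphi(\sigma)\in\lambda(\sigma)\mathbb Z$. The latter is the cellular cochain complex of the subsheaf $\mathcal I\subset\mathbb Z_X$ with stalks $|G_x|\mathbb Z$. Thus
$$H_W^*(X)=H^*(X;\mathcal I).$$

**Proof of Theorem C.** Let $S$ be the Stiefel manifold of orthonormal $n$-frames in $\mathbb R^{n+N}$, with $N>c+3$. It is closed, orientable and $(N-1)$-connected. Put $e=\dim S$, and let $\mathrm{Fr}^+$ be the oriented frame bundle of $X$. Then
$$Z=\mathrm{Fr}^+\times_{SO(n)}S$$
is a closed oriented manifold of dimension $n+e$. For $k\le c+1$,
$$H_k(BX)\cong H_k(Z)\cong H^{n+e-k}(Z).$$

Consider the Leray spectral sequence $E_2^{j,i}=H^j(X;R^i\pi_*\mathbb Z)$ of $\pi:Z\to X$. The stalks are $H^i(S/G_x)$, so the top row is $i=e$.

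Pullback embeds $H^e(S/G_x)$ in $H^e(S)=\mathbb Z$ with image $|G_x|\mathbb Z$. These embeddings are compatible because $SO(n)$ preserves the orientation of $S$. Hence $R^e\pi_*\mathbb Z=\mathcal I$, and the top row is $H_W^*(X)$.

For $e-N<i<e$ we have $H^i(S)=0$. So $R^i\pi_*\mathbb Z$ is supported on the singular set, and $E_2^{j,i}=0$ for $j>n-c$. Every row vanishes for $j>n$. Together these give
$$E_2^{j,i}=0\qquad\text{whenever }i<e\text{ and }i+j\ge n+e-c.$$
The edge map $H^{n+e-k}(Z)\to E_2^{n-k,e}$ is therefore bijective for $k\le c$ and surjective for $k=c+1$. ∎

An oriented orbifold always allows $c=2$. So $H_W^{n-1}(X)$ is the abelianized orbifold fundamental group, which explains the torsion groups computed for orientable surfaces in [WWY, §7]. Combining Theorems A and C gives a sharp detection theorem for weighted cohomology itself.

**Corollary.** *Let $X$ be a closed oriented $n$-orbifold, $n\ge5$, whose singular set is nonempty and has dimension at most 2. Then $H_W^j(X)\ne0$ for some $2\le j\le n-1$. In every dimension $n\geq5$ there are such orbifolds for which $j=2$ is the only nonvanishing degree in this range.*

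*Proof.* Theorem C with $c=n-2$ gives $H_W^j(X)\cong H_{n-j}(BX)$ for $j\ge2$. Apply Theorem A(1), and then the closed examples of Section 3. ∎
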